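# A short proof of the type-crossing theorem and of Majid's conjecture on double-bosonization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Hu obtained the quantum groups of types $B_n$, $C_n$, $D_n$ from $U_q(\mathfrak{sl}_n)$ by double-bosonization. Together with three earlier papers, this gave Majid's conjecture that every $U_q(\mathfrak g)$ grows out of $U_q(\mathfrak{sl}_2)$. We prove both results by one short argument, valid for every node of every finite Dynkin diagram. It also gives a presentation of the Nichols algebra adjoined at each step.

## 1. Introduction

We work over $\mathbb C$, with $q\neq0$ not a root of unity. Rational powers of $q$ are defined by a fixed logarithm.

### The statements

Let $P$ be the flip. For suitable matrices $R,R'$, Majid's algebras $V(R',R)$ and $V^\vee(R',R_{21}^{-1})$ have primitive generators $e^i$ and $f_i$ $(1\le i\le N)$, braiding given by $R$, and relations
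$$e^ie^j=\sum R'^{\,ji}_{\,ab}\,e^ae^b,\qquad f_if_j=\sum f_bf_a\,R'^{\,ab}_{\,ij}.\tag{1}$$
In type $B$ one instead divides the free braided algebras by the Hopf ideals generated, for $i>j$, by
$$(e^i)^2e^j-(1+q)e^ie^je^i+q\,e^j(e^i)^2,\qquad f_jf_i^2-(1+q^{-1})f_if_jf_i+q^{-1}f_i^2f_j.\tag{2}$$
Hopf ideals are taken in the braided category, so they are submodules. The double-bosonization is not defined otherwise.

**Theorem A** ([HH4, Theorems 3.1–3.3]). *Let $H=U_q^{\rm ext}(\mathfrak{sl}_n)\otimes\mathbb C[c^{\pm1}]$, where "ext" means that the $K_i^{\pm1/n}$ are adjoined. Take a module from the table, with $R$-matrix $R_{VV}$. Let $c$ act on it by $\lambda$, and put $R=\lambda^{-1}R_{VV}$. The double-bosonization of $H$ with the indicated pair of algebras is isomorphic, as a Hopf algebra, to $U_q(\mathfrak g)$ with $K_i^{\pm1/n}$ $(i<n)$ adjoined. The new Chevalley generators are $e^N$, $f_N$ and $(m^+)^N_Nc^{-1}$, where $m^+$ is the FRT matrix of the module.*

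| $\mathfrak g$ | module | $\lambda$ | relations |
|---|---|---|---|
| $\mathfrak{so}_{2n+1}$, $n\ge2$ | vector | $q^{-1/n}$ | (2) |
| $\mathfrak{sp}_{2n}$, $n\ge2$ | symmetric square | $q^{-4/n}$ | (1), $R'=RPR-(q^4+q^{-2})R+(1+q^2)P$ |
| $\mathfrak{so}_{2n}$, $n\ge4$ | exterior square | $q^{-4/n}$ | (1), $R'=RPR-(q^2+q^{-4})R+(1+q^{-2})P$ |

The last $R'$ corrects the one in the arXiv version of [HH4], which does not define a braided Hopf algebra. See the remark at the end.

**Theorem B** (Majid's conjecture; [HH1–HH4]). *For every complex simple Lie algebra $\mathfrak g$, the quantum group $U_q(\mathfrak g)$ is obtained from $U_q(\mathfrak{sl}_2)$ by successive double-bosonizations. As in Theorem A, roots of group-like elements and one central group-like element are adjoined before each step. All steps can be made with quadratic algebras of the form (1).*

### Previous work

Majid [M] introduced double-bosonization and treated $\mathfrak{sl}_2\to\mathfrak{sl}_3$. Rosso [R2] gave an inductive construction of the positive parts by quantum shuffles. I know of two approaches to the whole quantum group.

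* Hu and Hu [HH1–HH5] proceed case by case. They compute entries of $R$ and $m^\pm$, minimal polynomials and radicals, and then check the Drinfeld–Jimbo relations. Injectivity of the resulting map is not discussed in [HH4]. Their 2026 paper [HH5] treats interior nodes in types $A$ and $F_4$, and constructs bases with the Diamond Lemma.
* Grabowski [G] proved that $U_q(\mathfrak g)$ is a double-bosonization over any Levi subalgebra, even for general root data. He extracts a braided Hopf algebra from $U_q(\mathfrak g)$ by the Radford–Majid theorem, working with Drinfeld doubles. A further analysis finds its generators and module structure and shows that it is a Nichols algebra when its degree-one part is finite-dimensional. To reach Theorem A this way, one still needs its defining relations. For the quadratic algebras attached to abelian nilradicals, see [Z].

### What is new

The contribution is the proof. Theorem 3 shows that a double-bosonization of the relevant kind is $U_q(\mathfrak g)$ as soon as *one explicit element for each neighbour of the new node* vanishes in each braided algebra.

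The Drinfeld–Jimbo relations come from the triangular shape of the universal $R$-matrix. Injectivity comes from an induced module, the familiar device of generalized Verma modules. No bases, coinvariants, Drinfeld doubles or radical computations occur, and there are no cases. Nondegeneracy of the pairing between the braided algebras is a consequence of the theorem, so it never has to be checked for (1) or (2).

Section 2 fixes definitions and textbook facts, Section 3 is the proof, and Section 4 reads off Theorems A and B. No result of [HH1–HH5], [G], [R2] or [Z] is used.

## 2. Setting

### The quantum group

Let $\mathfrak g$ have simple roots $\alpha_i$ $(i\in I)$ and root lattice $Q$. Put $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Write $\ell_x,r_x$ for left and right multiplication by $x$. By the $q$-binomial theorem, the usual quantum Serre polynomial is
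$$\sigma_{ij}(x,y)=\prod_{k=0}^{-a_{ij}}\bigl(r_x-q_i^{a_{ij}+2k}\ell_x\bigr)(y).$$

Fix a lattice $\Lambda$ with $Q\subseteq\Lambda\subset\mathbb QQ$. In Majid's conventions, which [HH4] follows, the Hopf algebra $U=U_\Lambda(\mathfrak g)$ is generated by the group algebra of $\{K_\mu:\mu\in\Lambda\}$ and by $E_i,F_i$. With $K_i=K_{\alpha_i}$, its structure is
$$E_iK_\mu=q^{(\mu,\alpha_i)}K_\mu E_i,\quad K_\mu F_i=q^{(\mu,\alpha_i)}F_iK_\mu,\quad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\tag{3}$$
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\tag{4}$$
$$\sigma_{ij}(E_i,E_j)=\sigma_{ij}(F_i,F_j)=0\qquad(i\ne j).\tag{5}$$
Thus $U_Q=U_q(\mathfrak g)$. The substitutions $q\mapsto q^{-1}$, $E_i\mapsto-E_i$ give the conventions of [KS]. A vector in a left module has *weight* $\gamma$ if each $K_\mu$ acts on it by $q^{-(\mu,\gamma)}$. So $E_i$ raises weights by $\alpha_i$.

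We use two textbook facts.

**(F1)** Relations (3) and (4) alone imply that $u=\sigma_{ij}(E_i,E_j)$ and $u'=\sigma_{ij}(F_i,F_j)$ satisfy
$$\Delta u=u\otimes K+1\otimes u,\qquad \Delta u'=u'\otimes1+K^{-1}\otimes u',\qquad K=K_i^{1-a_{ij}}K_j.$$
This is the identity that makes $U$ a Hopf algebra [J, 4.10].

**(F2)** An element of $U$ that annihilates every finite-dimensional simple module is zero.

For $\Lambda=Q$ this is [J, 5.11] with complete reducibility [R1], and modules of type 1 suffice. The general case follows. Grade $U$ by the finite group $\Lambda/Q$, with $\deg K_\mu=\mu$ and $\deg E_i=\deg F_i=0$. The common annihilator is stable under all automorphisms, hence graded. A homogeneous element of it has the form $K_\mu u$ with $u\in U_Q$. Simple type 1 modules of $U_Q$ extend to $U$ by the weight formula, so $u=0$.

### The data attached to a node

Fix $d\in I$ and put $J=I\setminus\{d\}$. Define $H$ like $U$, with all the $K_\mu$ but with $E_j,F_j$ only for $j\in J$. There is an evident Hopf map $H\to U$.

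We use the universal $R$-matrix of $H$ (see [KS, §8.3]) in the form
$$\mathcal R=\Theta\kappa,\qquad \bar{\mathcal R}:=\mathcal R_{21}^{-1}=\kappa^{-1}\Theta_{21}^{-1}.$$
Here $\Theta-1$ is a formal sum of terms of total weight zero, each of the form
$$(\text{nonempty word in the }F_j)\otimes(\text{nonempty word in the }E_j).$$
The symmetric factor $\kappa$ acts as $1\otimes K_{-\gamma}$ when its first leg meets a vector of weight $\gamma$.

Let $A$ be the Hopf algebra of matrix coefficients of finite-dimensional $H$-modules with weights in $\Lambda$. Evaluating the first legs of $\mathcal R$ and $\bar{\mathcal R}$ gives maps $A\to H$, because only finitely many terms survive. The quasitriangularity identities, evaluated in the same way, say that $(H,A)$ is a weakly quasitriangular pair in the sense of [M].

Let $W$ be the finite-dimensional simple left $H$-module of highest weight $-\alpha_d$, with highest vector $f$. It exists because $-a_{jd}\ge0$ for $j\in J$. Let $V=W^*$ be the simple right module defined by $\langle w,v\lhd h\rangle=\langle h\rhd w,v\rangle$. Let $e\in V$ vanish on the lower weight spaces and satisfy $\langle f,e\rangle=(q_d-q_d^{-1})^{-1}$.

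Neither $-\alpha_d+\alpha_j$ nor $-\alpha_d-(1-a_{jd})\alpha_j$ is a weight of $W$. Hence, for $j\in J$,
$$E_j\rhd f=0,\qquad e\lhd F_j=0,\qquad F_j^{1-a_{jd}}\rhd f=0,\qquad e\lhd E_j^{1-a_{jd}}=0.\tag{6}$$
Also, $K_\mu$ acts on both $e$ and $f$ by $q^{(\mu,\alpha_d)}$.

Let $R$ be the matrix of $\mathcal R$ on $W\otimes W$. The braiding $\Psi$ is $PR$ on $W\otimes W$, and its transpose on $V\otimes V$. The tensor algebras $T(V)$ and $T(W)$ are braided Hopf algebras with primitive generators and coproduct $\underline\Delta$. Evaluation extends to a Hopf pairing between them, in which different degrees are orthogonal [M, §2].

Call $B=T(V)/\mathcal I$, $C=T(W)/\mathcal I'$ an **admissible pair** if $\mathcal I,\mathcal I'$ are graded $H$-stable Hopf ideals contained in the radicals of this pairing. The quotients by the full radicals form an admissible pair, the Nichols algebras of $V$ and $W$.

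### Double-bosonization

To an admissible pair, Majid's construction [M, Theorem 3.2, in its weakly quasitriangular form] attaches a Hopf algebra $D=D(C,H,B)$. It has the following properties, for $h\in H$, $b\in B$, $z\in C$, $v\in V$, $w\in W$.

**(D1)** $H$ is a Hopf subalgebra, $B$ and $C$ are subalgebras, and multiplication $C\otimes H\otimes B\to D$ is bijective.

**(D2)** $bh=h_1(b\lhd h_2)$ and $hz=(h_1\rhd z)h_2$. Equivalently, $b\lhd h=S(h_1)bh_2$ and $h\rhd z=h_1zS(h_2)$.

**(D3)** With $\underline\Delta b=b_{\underline1}\otimes b_{\underline2}$ and $\Psi^{-1}\underline\Delta z=z_{\bar1}\otimes z_{\bar2}$,
$$\Delta b=(b_{\underline1}\lhd\mathcal R^{(1)})\otimes\mathcal R^{(2)}b_{\underline2},\qquad \Delta z=z_{\bar1}\bar{\mathcal R}^{(2)}\otimes(\bar{\mathcal R}^{(1)}\rhd z_{\bar2}).$$

**(D4)** $[v,w]=\langle w,v\lhd\mathcal R^{(1)}\rangle\,\mathcal R^{(2)}-\langle\bar{\mathcal R}^{(1)}\rhd w,v\rangle\,\bar{\mathcal R}^{(2)}$.

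## 3. The proof

For $j\in J$ define elements of degree $1-a_{dj}$ in $T(V)$ and $T(W)$:
$$s_j=\prod_{k=0}^{-a_{dj}-1}\bigl(r_e-q_d^{a_{dj}+2k}\ell_e\bigr)(e\lhd E_j),\qquad t_j=\prod_{k=0}^{-a_{dj}-1}\bigl(r_f-q_d^{a_{dj}+2k}\ell_f\bigr)(F_j\rhd f).\tag{7}$$
If $a_{dj}=0$, the products are empty and $s_j=t_j=0$ by (6).

**Lemma 1.** *For any admissible pair, put $E_d=e$ and $F_d=f$ in $D$. Then (3) and (4) hold, and (5) holds for $i\ne d$. For $j\in J$,*
$$\sigma_{dj}(e,E_j)=-q_d^{-a_{dj}}s_j,\qquad \sigma_{dj}(f,F_j)=t_j.\tag{8}$$

*Proof.* The relations not involving $e$ or $f$ hold in $H$. By (6), only the term $1$ of $\Theta$ contributes to
$$(e\lhd\mathcal R^{(1)})\otimes\mathcal R^{(2)}=e\otimes K_d,\qquad(\bar{\mathcal R}^{(1)}\rhd f)\otimes\bar{\mathcal R}^{(2)}=f\otimes K_d^{-1}.$$
So (D3) gives (4), and (D4) gives $[e,f]=(K_d-K_d^{-1})/(q_d-q_d^{-1})$. Next, (D2) gives the relations with $K_\mu$, and also
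$$eF_j=F_je+K_j^{-1}(e\lhd F_j)=F_je,\qquad E_jf=(E_j\rhd f)K_j+fE_j=fE_j.$$
This proves (3).

If $K_j$ acts on $v\in V$ and $w\in W$ by a scalar $\chi$, then (D2) reads
$$v\lhd E_j=(r_{E_j}-\chi\ell_{E_j})v,\qquad F_j\rhd w=-\chi^{-1}(r_{F_j}-\chi\ell_{F_j})w.\tag{9}$$
For $v=e\lhd E_j^k$ and $w=F_j^k\rhd f$ we have $\chi=q_j^{a_{jd}+2k}$. Hence $\sigma_{jd}(E_j,e)$ and $\sigma_{jd}(F_j,f)$ are multiples of $e\lhd E_j^{1-a_{jd}}$ and $F_j^{1-a_{jd}}\rhd f$. They vanish by (6).

Finally take $v=e$ and $w=f$, so that $\chi=q_j^{a_{jd}}=q_d^{a_{dj}}$. Then (9) can be rewritten as
$$(r_e-\chi^{-1}\ell_e)E_j=-\chi^{-1}\,e\lhd E_j,\qquad(r_f-\chi^{-1}\ell_f)F_j=F_j\rhd f.$$
The operators on the left are the factors with $k=-a_{dj}$ in $\sigma_{dj}$. Applying the remaining factors gives (8). ∎

For a subset $X$ of $T(V)$ or $T(W)$, let $(X)_H$ be the smallest $H$-stable ideal containing $X$.

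**Lemma 2.**

(a) *The elements $s_j$ and $t_j$ are primitive.*

(b) *If $X\subset T(V)$ and $Y\subset T(W)$ consist of homogeneous primitive elements of degree at least $2$, then $T(V)/(X)_H$, $T(W)/(Y)_H$ is an admissible pair.*

*Proof.* (a) Work in $D(T(W),H,T(V))$. By Lemma 1 and (F1), $\Delta s_j=s_j\otimes K+1\otimes s_j$ with $K\in H$ group-like. Apply the linear map $hb\mapsto\epsilon(h)b$ to the second leg. By (D3), the result is $\underline\Delta s_j=s_j\otimes1+1\otimes s_j$.

Likewise, applying $zh\mapsto\epsilon(h)z$ to the first leg of $\Delta t_j$ gives $\Psi^{-1}\underline\Delta t_j=t_j\otimes1+1\otimes t_j$. The right side is fixed by $\Psi$.

(b) Since $\underline\Delta$ is $H$-linear, $X\lhd H$ consists of primitive elements. So it generates a graded $H$-stable Hopf ideal. A primitive element pairs to zero with any product of two elements of positive degree. If it has degree at least $2$, it therefore lies in the radical, which is an ideal. The same applies to $Y$. ∎

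**Theorem 3.** *Let $(B,C)$ be an admissible pair in which all $s_j$ and $t_j$ vanish.*

(a) *There is a Hopf algebra isomorphism $\phi:U\to D(C,H,B)$ that fixes the generators of $H$ and sends $E_d\mapsto e$, $F_d\mapsto f$.*

(b) *There is exactly one such pair. It is*
$$B=T(V)/(s_j:j\in J)_H,\qquad C=T(W)/(t_j:j\in J)_H,$$
*and these are the Nichols algebras of $V$ and $W$.*

*Proof.* (a) The Hopf map $\phi$ exists by Lemma 1. Its image contains $H$, $e$ and $f$. By (D2) it contains $e\lhd H=V$ and $H\rhd f=W$, so $\phi$ is surjective.

For injectivity, let $L$ be a finite-dimensional simple $U$-module. Let $x\ne0$ be a highest vector, that is, a common eigenvector of the $K_\mu$ killed by all $E_i$. Restrict $L$ to $H$ and let $B$ act by its counit. By (D2), this makes $L$ a module over the subalgebra $HB$ of $D$. By (D1),
$$M=D\otimes_{HB}L\cong C\otimes L,$$
so $m=1\otimes x$ is nonzero.

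View $M$ as a $U$-module through $\phi$. The vector $m$ is killed by the $E_j$ $(j\in J)$ and by $E_d$, and the $K_\mu$ act on it as on $x$. Thus $Um$ is a nonzero quotient of the Verma module whose unique simple quotient is $L$. So $L$ is a quotient of $Um$. Since $\ker\phi$ annihilates $M$, it annihilates $L$. By (F2), $\ker\phi=0$.

(b) By (a), the ideal defining $B$ is the kernel of the algebra map $T(V)\to B\subset D\cong U$. On $V$ this map is $e\lhd h\mapsto S(h_1)E_dh_2$, which does not depend on the pair. The same holds for $C$, so the pair is unique. By Lemma 2, both the displayed pair and the pair of Nichols algebras satisfy the hypothesis. ∎

## 4. Theorems A and B

To write down $R'$ we use the standard eigenvalue formula of Drinfeld and Reshetikhin; see [LR, §2] or [KS, §8.4].

**(F3)** Let $2\rho_J$ be the sum of the positive roots supported on $J$, and put $\Omega(\gamma)=(\gamma,\gamma+2\rho_J)$. Let $\omega$ be the highest weight of $W$. On the isotypic component of $W\otimes W$ of highest weight $\gamma$, the operator $(PR)^2$ is the scalar $q^{\Omega(\gamma)-2\Omega(\omega)}$. In particular, $PR$ is diagonalizable. If $W\otimes W$ is multiplicity-free, then $PR$ acts on that component by $\pm q^{\Omega(\gamma)/2-\Omega(\omega)}$. The sign is $+$ exactly when the component lies classically in the symmetric square.

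**Corollary 4.** *Suppose $a_{dj}\in\{0,-1\}$ for all $j\in J$. Let $p$ be the monic polynomial whose roots, all simple, are the eigenvalues of $PR$ other than $-1$. Put $R'=P+P\,p(PR)$. Then the algebras (1) form an admissible pair, and their double-bosonization is $U$.*

*Proof.* Since $PR'-1=p(PR)$, the relations (1) span the images of $p(\Psi)$ on $V\otimes V$ and on $W\otimes W$. As $\Psi$ is diagonalizable, each image is $\ker(1+\Psi)$, the space of primitive elements of degree $2$. This space is $H$-stable, so the pair is admissible by Lemma 2(b). The $s_j$ and $t_j$ are zero or primitive of degree $2$, so they vanish in the quotients. Apply Theorem 3. ∎

### Proof of Theorem B

Normalize the form so that short roots have squared length $2$. Number the nodes so that the short simple roots come first and every initial segment $\{1,\dots,d\}$ is connected. This is possible because the short simple roots form a connected subdiagram. Then $a_{dj}\in\{0,-1\}$ for $j<d$.

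Let $\mathfrak g_d$ be the simple Lie algebra of the segment $\{1,\dots,d\}$. Start from $U_{\Lambda_1}(\mathfrak g_1)=U_q(\mathfrak{sl}_2)$, with $\Lambda_1=\mathbb Z\alpha_1$. Given $\Lambda_{d-1}$, let $\nu$ be the component of $\alpha_d$ orthogonal to $\alpha_1,\dots,\alpha_{d-1}$, and put
$$\Lambda'=\Lambda_{d-1}+\mathbb Z(\alpha_d-\nu),\qquad\Lambda_d=\Lambda'\oplus\mathbb Z\nu.$$
For the node $d$ of $\mathfrak g_d$ and the lattice $\Lambda_d$, we have
$$H=U_{\Lambda'}(\mathfrak g_{d-1})\otimes\mathbb C[c^{\pm1}],\qquad c=K_{-\nu}.$$
Corollary 4 exhibits $U_{\Lambda_d}(\mathfrak g_d)$ as a double-bosonization of this $H$ with algebras of the form (1). Induction on $d$ finishes the proof. ∎

### Proof of Theorem A

Let $\varepsilon_1,\dots,\varepsilon_n$ be orthonormal, let $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<n$, and take $d=n$. In types $B$, $C$, $D$ respectively,
$$\alpha_n=\varepsilon_n,\qquad 2\varepsilon_n,\qquad\varepsilon_{n-1}+\varepsilon_n.$$
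The component of $\alpha_n$ orthogonal to the other simple roots is $\nu=\frac kn\sum_i\varepsilon_i$, with $k=1,2,2$ respectively. Take
$$\Lambda=\bigoplus_{i<n}\tfrac1n\mathbb Z\alpha_i\oplus\mathbb Z\nu=\bigoplus_{i<n}\tfrac1n\mathbb Z\alpha_i\oplus\mathbb Z\alpha_n,\qquad c=K_{-\nu}.$$
Then $H$ and $U$ are the Hopf algebras in the statement, and $W$ is the module in the table. Every weight of $W$ has component $-\nu$ along $\nu$. So $c$ acts by $q^{-(\nu,\nu)}=q^{-k^2/n}=\lambda$, and $R=\lambda^{-1}R_{VV}$.

In the notation of [HH4], $f_1,\dots,f_N$ is a weight basis of $W$ with $f_N=f$. The $e^i$ are the dual basis, rescaled by a common factor so that $e^N=e$. Evaluating the first legs of $\mathcal R$ and $\bar{\mathcal R}$ on $W$ gives the matrices $m^+c^{-1}$ and $c\,m^-$. The first display in the proof of Lemma 1 shows that $(m^+)^N_Nc^{-1}=K_n$. It remains to see that Theorem 3 applies to the three pairs.

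**Type $B$.** Here $q_n=q^{1/2}$ and $a_{n,n-1}=-2$, and $a_{nj}=0$ for $j<n-1$. The vectors $e\lhd E_{n-1}$ and $F_{n-1}\rhd f$ are nonzero multiples of $e^{n-1}$ and $f_{n-1}$. The operator in (7) is
$$(r_x-q^{-1}\ell_x)(r_x-\ell_x)\,y=yx^2-(1+q^{-1})xyx+q^{-1}x^2y.$$
So the elements (2) with $(i,j)=(n,n-1)$ are nonzero multiples of $s_{n-1}$ and $t_{n-1}$. They are primitive by Lemma 2(a).

Now $R$ is the standard $R$-matrix of type $A$. Hence the planes $\langle e^i,e^j\rangle$, $i>j$, are braided subspaces that all have the same braiding matrix, and likewise the planes $\langle f_i,f_j\rangle$. Therefore all the elements (2) are primitive. Lemma 2(b) and Theorem 3 apply.

**Types $C$ and $D$.** Here $a_{nj}\in\{0,-1\}$ for $j<n$, so Corollary 4 applies, and we only have to identify its $R'$. Label the highest weight $-\sum_i\pi_i\varepsilon_{n+1-i}$ by the partition $\pi$. Then $\Omega(\pi)=\sum_i\pi_i(\pi_i+n+1-2i)$. Pieri's rule and (F3) give the following table, in which the middle component is the classically antisymmetric one.

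| type | $W$ | components of $W\otimes W$ | eigenvalues of $PR$ |
|---|---|---|---|
| $C$ | $(2)$ | $(4),\ (3,1),\ (2,2)$ | $q^4,\ -1,\ q^{-2}$ |
| $D$ | $(1,1)$ | $(2,2),\ (2,1,1),\ (1^4)$ | $q^2,\ -1,\ q^{-4}$ |

For $p(x)=(x-a)(x-b)$ we have $P+P\,p(PR)=RPR-(a+b)R+(1+ab)P$. These are the matrices $R'$ in the statement. ∎

By Theorem 3(b), the pairs in Theorem A are nondegenerately paired. In particular, the elements (2) generate the entire radicals as $H$-stable ideals.

**Remark (the correction in type $D$).** After normalization, Proposition 3.4 of the arXiv version of [HH4] gives the third eigenvalue as $1$ instead of $q^{-4}$. With the resulting $R'$, the operator $(PR+1)(PR'-1)$ acts on the component $(1^4)$ by
$$(q^{-4}+1)(q^{-4}-q^2)(q^{-4}-1)\neq0.$$
The relations are then not primitive and do not define a braided Hopf algebra. As a check on the value $q^{-4}$, take $n=4$. Then $W$ is the vector representation of $\mathfrak{so}_6$, whose braiding has the well-known eigenvalues $q,-q^{-1},q^{-5}$. Multiplying by $\lambda^{-1}=q$ gives $q^2,-1,q^{-4}$.
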